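\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\D{\mathcal{D}}
\def\Hu{\mathcal{H}}
\def\Int{\operatorname{int}}

\begin{document}

\title[Conformally flat Lorentzian connected sums]{Conformally flat Lorentzian metrics\\ on connected sums of three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the topology of closed manifolds modelled on the $(1+2)$-Einstein universe and show that they can be nontrivial connected sums: for every $k$, some closed orientable 3-manifold $M'\,\#\,k(S^1\times S^2)$ carries a conformally flat Lorentzian metric. The proof rests on a criterion, expressed in terms of null segments, for a piece of a conformally flat spacetime to extend to a closed one.
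\end{abstract}

\maketitle

\section{Introduction}

The global theory of conformally flat Riemannian manifolds goes back to Kuiper \cite{Kui}. One of its basic tools is Kulkarni's theorem that this class of manifolds is closed under connected sums \cite{Kul}; see \cite{Ka} for a far-reaching existence theorem on connected sums, and \cite{BS} for the analogous operation on spherical CR manifolds. The construction uses a transformation that exchanges the inside and the outside of a small sphere. No such transformation is available in the geometries of higher rank, where it is not clear whether connected sums occur at all (see \cite{CG} for projective structures and the discussion in \cite{FM} for flag structures).

This paper deals with conformally flat Lorentzian 3-manifolds, that is, with manifolds modelled on the Einstein universe \cite{BCDGM}. The closed examples in the literature include the quotients of $\R\times S^2$, the flat and anti-de Sitter manifolds \cite{FG,KR}, Lorentzian similarity manifolds \cite{Kam}, and the products of a surface with a circle that Frances obtained by gluing along closed null geodesics \cite{Fr1,Fr2}. The examples with unipotent holonomy have been classified by Lee and Melnick \cite{LM}. To our knowledge, no example with an essential sphere was known apart from manifolds covered by $\R\times S^2$, nor was any obstruction to their existence.

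Our aim is twofold. The main goal is to settle this existence question. We prove that \emph{for every $k$ there is a closed, orientable, time-orientable, conformally flat Lorentzian manifold diffeomorphic to $M'\,\#\,k(S^1\times S^2)$, for some closed 3-manifold $M'$.} In particular, the fundamental group of a closed conformally flat spacetime can have infinitely many ends. The other goal is to give a general method for producing closed conformally flat spacetimes that contain a prescribed piece. The method reduces the problem to the study of null segments near the boundary of the piece.

\vskip0.1cm
The material is arranged as follows. In Section \ref{s:pre}, we recall the symplectic description of the Einstein universe. We use it to describe how null geodesics cross a thin neck (Proposition \ref{p:neck}) and to remove branching along closed photons (Proposition \ref{p:double}). The gluing along photons that underlies both statements is due to Frances \cite{Fr1,Fr2}.

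In Section \ref{s:hull}, we introduce the null hull of an open set (Proposition \ref{p:hull}) and prove the extension criterion (Theorem \ref{t:closing}). Its first step adapts the classical constructions of branched coverings \cite{Al,BE}.

In Section \ref{s:domain}, we construct an open spacetime whose combinatorics is that of a sphere tiled by eighteen squares, and we study its null geodesics (Propositions \ref{p:rays} and \ref{p:frontier}).

In Section \ref{s:sums}, we attach ten necks to this spacetime, verify the criterion (Proposition \ref{p:Y}), and deduce the main result (Theorem \ref{t:main}). The construction does not allow us to prescribe $M'$. We do not know whether $k(S^1\times S^2)$ itself is conformally flat Lorentzian for $k\geq2$, nor whether every closed orientable 3-manifold occurs as a summand.

\section{The Einstein universe and its photons}\label{s:pre}

\subsection{The symplectic model}
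We refer to \cite{BCDGM} for the facts recalled here; see also \cite[\S6.2]{DMN} for the Lagrangian model. The \emph{Einstein universe} $\E$ is the projectivized null cone of $\R^{2,3}$. Its universal covering is $X=\R\times S^2$, with the conformal class of $-dt^2+g_{S^2}$, and the deck group is generated by $\sigma(t,x)=(t+\pi,-x)$. By a \emph{spacetime} we mean a conformally flat Lorentzian 3-manifold, or equivalently a manifold with charts in $\E$ and transition maps in $\mathrm{PO}(2,3)$. A \emph{photon} is a complete null geodesic of $\E$, or its preimage in $X$, which is connected. A \emph{null segment} in a spacetime is a compact arc of a null geodesic. It is \emph{short} if it develops injectively in $\E$.

Let $(\R^4,\omega)$ be a symplectic vector space. The points of $\E$ are the Lagrangian planes and the photons are the lines $[v]$; a point lies on $[v]$ when it contains $v$. Two photons $[v]$, $[w]$ are incident if and only if $\omega(v,w)=0$. If a point does not lie on a photon $\ell$, exactly one photon through it meets $\ell$. If $\Pi\subset\R^4$ is a symplectic plane, the lines of $\Pi$ and those of $\Pi^\perp$ are the two rulings of a timelike surface, an \emph{Einstein torus}. Every other photon meets this torus once, transversally. A \emph{band} is the annulus swept out by a closed interval of photons of one ruling.

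\subsection{Tubes and necks}\label{ss:tubes}
Let $\ell=[e]$ and $\ell'=[e']$ be non-incident photons and let $\Pi=\{e,e'\}^\perp$. There are coordinates $(l,l',z)\in\R^2\times\R^2\times\R$ on $\R^{2,3}$ in which the quadratic form is $2\,l\cdot l'+z^2$, with $\ell=\{l'=0\}$ and $\ell'=\{l=0\}$. We put $\rho=|l'|/|l|$ and consider, in $\E$ or in $X$, the tubes
\[
N_\delta=\{\rho\leq\delta\},\qquad N'_\delta=\{\rho\geq 1/\delta\}.
\]
Let $D_\lambda$, $\lambda>0$, act by $\lambda$ on $e$, by $\lambda^{-1}$ on $e'$, and trivially on $\Pi$. Then $\rho\circ D_\lambda=\lambda^{-2}\rho$. Letting $\lambda\to\infty$ and $\lambda\to0$, we get projections
\[
\tau:X\setminus\ell'\to\ell,\qquad \tau':X\setminus\ell\to\ell',
\]
which change $t$ by a bounded amount. Each fiber of $\tau$ is ruled by null lines, along which $l'$ varies orthogonally to $l$; on each of them $\rho\to\infty$ at both ends. The same holds for $\tau'$ and $1/\rho$.

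The group $\widetilde{\mathrm{SL}}(\Pi)$ acts on $X$ commuting with $D_\lambda$, and it acts on $\ell\cong\widetilde{\R\mathrm{P}}{}^1$ in the standard way. In $X$, a photon $[m]$ with $m\in\Pi$ meets $\ell$ and $\ell'$ alternately. Sending each intersection point to the preceding one defines equivariant maps $\kappa:\ell'\to\ell$ and $\kappa':\ell\to\ell'$, whose composites equal $\sigma^{-1}$. Points of a photon of $X$ are ordered by time.

\begin{prop}\label{p:neck}
Let $h\in\widetilde{\mathrm{SL}}(\Pi)$, $A_\lambda=D_\lambda h$, $w'\in\ell'$ and $y=h\kappa(w')$. Let $\gamma'\neq\ell'$ and $\gamma\neq\ell$ be photons through $w'$ and $y$, respectively, and let $x\in\gamma\setminus\ell$. Then there are photons $\gamma_\lambda$ through $x$ such that, as $\lambda\to\infty$,
\[
\gamma_\lambda\to\gamma,\qquad A_\lambda^{-1}\gamma_\lambda\to\gamma' .
\]
Modulo $\sigma$, the photon $\gamma_\lambda$ crosses $\partial N_{1/\lambda}$ exactly twice. It leaves $N_{1/\lambda}$ at a point $c_\lambda\to y$ and next enters it at a point $\bar c_\lambda\to\sigma y$, and both $A_\lambda^{-1}c_\lambda$ and $A_\lambda^{-1}\bar c_\lambda$ tend to $w'$. The convergence is uniform for data in compact sets.
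\end{prop}

\begin{proof}
Write $\gamma=[m+ae]$ and $\gamma'=[h^{-1}m+be']$, with $m\in\Pi$. Since $x\notin\ell$, the Lagrangian plane $x$ contains a vector $f$ whose $e'$-coordinate is $1$. Put
\[
\gamma_\lambda=[m+ae+b\lambda^{-1}f].
\]
The first two limits follow at once. Moreover $D_{\sqrt\lambda}^{-1}\gamma_\lambda\to[m]$, and $D_{\sqrt\lambda}^{-1}$ takes $N_{1/\lambda}$ to $N_1$. Between $y$ and $\sigma y$, the photon $[m]$ crosses $\partial N_1$ twice, transversally, at points where $(\tau,\tau')$ equals $(y,hw')$ and $(\sigma y,hw')$. Since $\tau$ and $\tau'$ are invariant under $D_\lambda$, the remaining limits follow.
\end{proof}

\begin{remark}\label{r:neck}
Suppose that each $x\in\partial N_{1/\lambda}$ is identified with $A_\lambda^{-1}x$. In the limit, a null geodesic that runs along $\gamma'$ up to $w'$ jumps to $y$ and continues along $\gamma$. If it reaches the tube again at $\sigma y$, it jumps back to $w'$ and resumes its course along $\gamma'$. The same proof applies in the opposite direction, where a geodesic aimed at $w\in\ell$ jumps to $y'=h^{-1}\kappa'(w)\in\ell'$.
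\end{remark}

\subsection{Branching along photons}
A \emph{branched spacetime} is a 3-manifold with a link $B$ and an atlas as above, except that near $B$ the charts are twofold coverings branched along tame arcs. It has a developing map and a holonomy representation.

\begin{prop}\label{p:double}
Let $Z$ be a closed branched spacetime. Suppose that each component of $B$ has a neighborhood which is a twofold covering of a tube in $\E$, branched along the central photon. Then, for every compact set $C\subset Z\setminus B$, a finite covering of a neighborhood of $C$ embeds conformally in a closed, orientable, time-orientable spacetime.
\end{prop}

\begin{proof}
Pass to the orientation covering of $Z$. The tubes now lie in $X/\langle\sigma^2\rangle$, the space of null rays. Take them thin, and normalize each of them to $N_1$ by means of $D_\lambda$. The torus $\partial N_1$ is given by
\[
l=e^{i(\psi-\phi/2)},\quad l'=-e^{i(\psi+\phi/2)},\quad z^2=2\cos\phi,\quad |\phi|\leq\pi/2 .
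\]
The conformal involution $(l,l',z)\mapsto(-l',-l,-z)$ exchanges its two sides and acts on it by $(\psi,\phi,z)\mapsto(\psi,-\phi,-z)$. This map is isotopic to the identity, so it lifts to every covering of the torus. Remove the interiors of the branched tubes, and glue two copies of what remains by these lifts. The result is a closed unbranched spacetime, and a finite covering of it is orientable and time-orientable.
\end{proof}

\section{Null hulls and closed extensions}\label{s:hull}

\begin{defn}
For an open subset $O$ of a spacetime $Y$, let $\eta(O)$ be the union of the null segments of $Y$ with both ends in $O$. The \emph{null hull} of $O$ is $\Hu_Y(O)=\bigcup_{j\geq0}\eta^j(O)$.
\end{defn}

\begin{prop}\label{p:hull}
The null hull has the following properties.
\begin{enumerate}
\item $\Hu_Y(O)$ is open. Each of its compact subsets lies in $\Hu_{Y'}(O')$ for some open sets $O'\Subset O$ and $Y'\Subset Y$.
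\item Let $Y$ be conformally immersed in $X$, and let $\Lambda\subset Y$ be a closed set lying over finitely many photons. Then $\Hu_{Y\setminus\Lambda}(O\setminus\Lambda)=\Hu_Y(O)\setminus\Lambda$.
\item Let $K$ be compact and $K\subset\Hu_Y(\Int K)$. Then there is a compact set $K'\supset K$ each point of which is interior to a short null segment with ends in $\Int K'$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The set $\eta(O)$ is open and contains $O$, and $\eta$ commutes with increasing unions of the sets $O$ and $Y$.

(2) Let $\Lambda^+$ be the full preimage of the photons. A null segment through $x\notin\Lambda^+$ misses $\Lambda^+$ after a small rotation about $x$. By induction, $\eta^j(O)\setminus\Lambda^+$ is contained in $\Hu_{Y\setminus\Lambda}(O\setminus\Lambda)$. A point of $\Hu_Y(O)$ in $\Lambda^+\setminus\Lambda$ lies on a tiny null segment with ends in $\Hu_Y(O)\setminus\Lambda^+$. The other inclusion is clear.

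(3) Let $K_j=K\subset\eta^j(\Int K)$. Descending on $i$, choose compact sets $K_{i-1}\subset\eta^{i-1}(\Int K)$ with $K_i\subset\eta(\Int K_{i-1})$. Replacing $K$ by $\bigcup K_i$, we may assume that $K\subset\eta(\Int K)$.

Let $\gamma$ be a null segment with ends in $\Int K$, and develop it onto an arc of a photon $\ell\subset X$. Through each point of $\partial N_1$ there is a photon transverse to $\partial N_1$ and disjoint from $\ell'$. By compactness modulo $\sigma$, these photons can be taken in a fixed tube $N_c$. Rescaling, we get through each $x\in\partial N_\varepsilon$ a transverse photon contained in $N_{c\varepsilon}$. Such a photon runs in $\Int N_\varepsilon$ on one side of $x$. Since it is $\sigma$-invariant, as is $N_\varepsilon$, it contains a short segment through $x$ with both ends in $\Int N_\varepsilon$.

For small $\varepsilon$, the set $N_{c\varepsilon}\cap\tau^{-1}(\gamma)$ is immersed in $Y$, with its two end discs in $\Int K$. Let $K_\gamma$ be the image of $N_\varepsilon\cap\tau^{-1}(\gamma)$. Stopping the above segments when they reach an end disc, we see that each point of $K_\gamma$ is interior to a short null segment with ends in $\Int(K\cup K_\gamma)$. Now add to $K$ finitely many sets $K_\gamma$ whose interiors cover $K$.
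\end{proof}

\begin{thm}\label{t:closing}
Let $Y$ be an orientable spacetime, $U\Subset Y$ an open set, and $C\subset U$ a compact set. Suppose that
\begin{equation}\label{e:crit}
\partial U\subset\Hu_{Y\setminus C}(Y\setminus\overline U).
\end{equation}
Then a finite covering of a neighborhood of $C$ embeds conformally in a closed, orientable, time-orientable spacetime.
\end{thm}

\begin{proof}
We first embed $U$ in a closed branched spacetime. We then replace its branch locus by closed photons, without touching $C$, and apply Proposition \ref{p:double}.

\vskip0.1cm
\noindent\textbf{Step 1: a branched extension.}
Choose $Y'\Subset Y$ containing $\overline U$ in which \eqref{e:crit} still holds, and a compact submanifold $Q$ with $Y'\Subset\Int Q$. Take the barycentric subdivision of a fine triangulation of $Q$. Every edge, interior or not, lies in an even number of tetrahedra. Since $\partial Q$ is orientable, its triangles can be colored black and white, with opposite colors across each edge.

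For each tetrahedron $\Delta$, viewed in a chart, take a copy of $\E\setminus\Int\Delta$. Glue these copies to each other along common faces, and to $Q$ along the boundary faces. At each black triangle, insert between the two sides a copy of $\E$ slit along that triangle. We obtain a closed manifold, the connected sum of the double of $Q$ with copies of $\E$. Its charts are coverings branched over the edges. Along an edge lying in $n$ tetrahedra, the local degree is $n-1$ if the edge is interior and $n+1$ if it lies in $\partial Q$. In both cases it is an odd number $2j+1$.

We modify the charts near the edges. Split each edge into $2j$ parallel strands with monodromies $(1\,2),(2\,3),\dots,(2j\ \,2j{+}1)$, and group these into $j$ consecutive pairs. In the middle of the edge, replace each pair by a rational tangle that connects the two ends on the same side. This can be done so that the monodromy extends. Indeed, the monodromy of a pair is a Fox 3-coloring, whose extension over a rational tangle depends only on the slope modulo $3$, whereas the way the ends are connected depends only on the slope modulo $2$.

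Around a vertex we now have a connected simple branched covering of a small sphere. By the L\"uroth--Clebsch theorem (see \cite{BE}), its monodromy has the form $(t_1,t_1,\dots,t_m,t_m)$ in a suitable system of meridians. Hence it extends over the ball, with branching along disjoint arcs.

We obtain a closed branched spacetime $Z\supset Y'$. Each component of its branch link $B$ lies over the star of a single vertex. It therefore has a neighborhood which is a twofold branched covering of a solid torus contained in a ball of $\E$.

\vskip0.1cm
\noindent\textbf{Step 2: null polygons.}
The core of each of these solid tori can be replaced by any homotopic knot, keeping the covering of the boundary. We may thus assume that each component $\beta$ of $B$ is a null polygon with an even number of edges. By general position, the photons containing its edges are incident only at the vertices.

At a vertex $y$, choose an Einstein torus through $y$ such that the two edges leave $y$ strictly on the same side of it. This is possible because the orthogonal complement of two null directions is spacelike. Near $y$, the preimage of the torus in $Z$ consists of two discs touching at $y$. Take a small null segment of the torus through $y$, and call its lifts to these discs the two \emph{pins} at $y$. Choose the tori generically. Then the photons of the pins at different vertices of $\beta$ are non-incident, and each meets the photons of the edges of $\beta$ only at its own vertex.

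Let $\nu$ be a thin open neighborhood of $B$, whose closure misses $\overline{Y'}$ and the ends of the pins. Put $K=Z\setminus(U\cup\nu)$. Each point of $\partial\nu$ lies on a null segment that misses $B$ and has its ends in $\Int K$: take a generic direction making a definite angle with the nearby edges. Together with \eqref{e:crit}, this gives $K\subset\Hu_{Z\setminus(B\cup C)}(\Int K)$. We enlarge $K$ inside $Z\setminus(B\cup C)$ according to Proposition \ref{p:hull}(3).

Consider the short null segments of $Z\setminus(B\cup C)$ with ends in $\Int K$ and with a marked interior point. By compactness, there is a relatively compact open family $\mathcal C$ of them such that each point of $K$ is the marked point of a member of $\mathcal C$. Fix a Riemannian metric, and let $d_0$ bound the lengths of these segments and of the pins. The holonomy group is finitely generated and linear, hence residually finite \cite{Ma}. Passing to a finite covering of $Z$, we may assume that all balls of radius $10d_0$ have trivial holonomy. The components of $B$ lift homeomorphically. Within such a ball we regard null segments as lines of $\R^4$.

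\vskip0.1cm
\noindent\textbf{Step 3: a network without free ends.}
A \emph{screen} is a small quadrilateral of an Einstein torus, bounded by null segments and contained in $\Int K$, two opposite sides of which lie on members $a,b$ of $\mathcal C$, close to their marked points. We call $a$ and $b$ the \emph{rails} of the screen.

Let $x$ be an end of a segment $c\in\overline{\mathcal C}$. Choose a member of $\mathcal C$ with marked point $x$ which is not tangent to $c$. Using two nearby members as rails, we get an arbitrarily small screen, transverse to $c$, with $x$ in its interior. All segments close to $c$ can be slightly shortened or prolonged so as to end in the interior of this screen. Hence finitely many screens serve both ends of all members of $\overline{\mathcal C}$. We add one more screen at each end of each pin, disjoint from the other pins and used for that end only. Since the rails of all these screens belong to $\mathcal C$, we can make each of them end on screens.

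For each end of a rail or pin $c$, draw through it the null segment that crosses the corresponding screen from one rail $a$ to the other rail $b$. We call it a \emph{rung}; it lies on the photon $\{a,b,c\}^\perp$. Thus rails and pins end at interior points of rungs, and rungs end at interior points of rails. The two ends of $c$ lie on different screens, because a photon transverse to an Einstein torus meets it once.

Now move the rails slightly and independently, with the rungs following. We claim that, generically, two segments of the network in a common ball of radius $10d_0$ lie on non-incident photons. The exceptions are segments one of which ends on the other, pairs of pins, and pairs formed by a pin and the rung of another pin; in the last case the segments are disjoint by construction.

The claim is clear for a rail and another rail or pin. The rung $\{a,b,c\}^\perp$ is incident with a further rail or pin $e$ only if $\det(a,b,c,e)=0$, which is not generic. For two rungs, the first triple contains a rail $v$ that is not in the second. Let $x,y$ be the other two members of the first triple. As $v$ varies, the first rung sweeps an open subset of the pencil $\{x,y\}^\perp$. Persistent incidence would therefore place the second rung in the span of $x$ and $y$. This is impossible, since the $2\times3$ matrix of the values of $\omega$ between $x,y$ and the second triple generically has rank two. The claim follows.

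\vskip0.1cm
\noindent\textbf{Step 4: closing up the segments.}
Thicken the photon of each segment $c$ of the network to a narrow band $T_c$. For a rung, use the Einstein torus of its screen. For a pin, use the torus chosen in Step 2, with the same band for the two pins at a vertex. For a rail, use any torus transverse to the rungs ending on it. Choose first the widths for the rungs, and then much smaller widths for the rails and pins.

The bands of the two segments on which $c$ ends cut $T_c$ into two rectangles: an \emph{inner} one $I_c\supset c$, and an \emph{outer} one $O_c$. The inner rectangles lie in $Z\setminus C$. If $c$ ends on $d$, an end of $I_c$ lies in the interior of $I_d$. There are no other intersections among them, or with $B$, except that the rectangles of the two pins at a vertex touch at that vertex.

We place the full bands in auxiliary closed manifolds, called their \emph{homes}.
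\begin{itemize}
\item The two rails of a screen share one copy of $\E$.
\item The two rungs at the ends of a rail or pin share one copy of $\E$.
\item All pins of a polygon $\beta$ share the manifold $\E_\beta$ defined next.
\end{itemize}
Let $\beta'\subset\E$ be the closed curve formed by the arcs complementary to the edges of $\beta$ in their photons. It is null-homologous modulo $2$, since $\beta$ is contractible and has an even number of edges. Take a twofold covering of $\E$ branched along $\beta'$. The band at a vertex meets $\beta'$ only at that vertex, where $\beta'$ lies on one side of it. So the band lifts either to two annuli touching at a point, or to one annulus of double length. In the latter case, choose an auxiliary band which it crosses once, away from $\beta\cup\beta'$ and from the other bands, narrowing the band of the pins if necessary. Change the monodromy by the intersection number with this auxiliary band. This adds two closed photons to the branch locus and brings us to the former case. Let $\E_\beta$ be the resulting covering. We assign the two lifts of each band to the two corresponding pins.

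For every $c$, the two segments on which $c$ ends have the same home. We place $O_c$ in that home, so that it ends on their bands. By Step 3, the bands and outer rectangles in a home have no further intersections.

Now slit $Z$ and all the homes along all the surfaces $I_c$, $O_c$ and $T_c$. Glue each side of $I_c$ and of $O_c$ to the opposite side of the corresponding part of $T_c$. The gluings respect the charts, and we obtain a compact space $Z'$. We examine it locally.

At an interior point of a slit, $Z'$ is a spacetime. Along a boundary photon of a band there is twofold branching.

Suppose that $c$ ends on $d$, and perform first the gluing for $d$. Near the junction it produces two balls. One is the union of the half-ball of $Z$ containing $I_c$ and the opposite half-ball of the home of $d$, which contains $O_c$. In this ball $I_c\cup O_c$ is a smooth piece of $T_c$. The other ball contains no slit. Hence the gluing for $c$ is again of the kind just considered.

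Finally, let $y$ be a vertex of $\beta$. Near $y$, the slits divide $Z$ into two ordinary half-balls and a twofold covering of the opposite half-ball, branched along $\beta$. The same holds in $\E_\beta$ with the sides exchanged. The gluing produces two ordinary balls, and a twofold covering of a ball branched along two photons crossing at $y$.

Therefore $Z'$ is branched only along entire closed photons: the boundaries of the bands, and the photons making up the graphs $\beta\cup\beta'$. A neighborhood of each such graph is a twofold branched covering of its neighborhood in $\E$. Move the photons of the graph slightly so that they become disjoint. The covering on the boundary of the neighborhood extends with this new branch locus, since a twofold covering of a sphere branched at four points extends over any two-string tangle. We obtain a closed branched spacetime to which Proposition \ref{p:double} applies. After the finite covering of Step 2, no change has been made near $C$.
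\end{proof}

\section{A spacetime modelled on a square-tiled sphere}\label{s:domain}

\subsection{Chambers}
On $X$ we use the coordinates $(t,r,\theta)$, where $r\in[0,\pi]$ is the polar angle and $\theta\in\R/8\Z$ is the longitude, measured in units of $\pi/4$. Let $p$ and $q$ be the poles $r=0$ and $r=\pi$ at time $t=0$. The light cones
\[
\Gamma_p=\{t=r\},\qquad \Gamma_q=\{t=\pi-r\}
\]
have apexes $p,\sigma p$ and $q,\sigma q$, and meet along the circle $\Sigma=\{t=r=\pi/2\}$. They cut $X$ into four open \emph{chambers}:
\[
\begin{array}{ll}
P=\{t<r,\ t<\pi-r\},\quad& L=\{r<t<\pi-r\},\\
F=\{t>r,\ t>\pi-r\},& R=\{\pi-r<t<r\}.
\end{array}
\]
The chambers are separated by four open annuli, the \emph{walls} $PL,RF\subset\Gamma_p$ and $PR,LF\subset\Gamma_q$.

The \emph{lower chart} is the usual conformal identification of $\{|t|+r<\pi\}$ with Minkowski space $(\R^{1,2},\langle\,,\rangle)$, of signature $(-,+,+)$, with origin at $p$. The \emph{upper chart} is its translate by $\sigma$; in it, $R$ is the open past cone $I^-(0)$. Put $n(\theta)=(1,\cos\frac{\pi\theta}4,\sin\frac{\pi\theta}4)$.

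Consider a null line of direction $n(\theta)$ that meets $I^-(0)$ in the lower chart. Its photon runs in $P$, crosses the wall $PR$ at longitude $\theta$, and reappears as the same line in the upper chart. It leaves $R$ at a point $-a\,n(\psi)$, $a>0$, of the wall $RF$. This point has longitude $\psi$, which we call the \emph{exit longitude} of the line. The homotheties $x\mapsto\varepsilon x$ preserve directions and exit longitudes. As $\varepsilon\to0$, they make the photon converge to the generator of $\Gamma_p$ of longitude $\theta$.

\subsection{The tiling}
Divide the plane, tiled by unit squares, by the group generated by $6\Z^2$ and $-\mathrm{Id}$. The quotient is a sphere tiled by eighteen squares. A vertex has type $P$, $L$, $R$ or $F$ according as its coordinates are congruent to $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$ modulo $2$. Horizontal edges thus have type $PL$ or $RF$, and vertical edges have type $PR$ or $LF$. We label the squares of the fundamental domain $[0,6]\times[0,3]$ by longitudes:
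\[
\begin{array}{|c|c|c|c|c|c|}
\hline 0&2&0&4&3&4\\ \hline 7&5&7&6&1&6\\ \hline 0&2&0&4&3&4\\ \hline
\end{array}
\]
The left and right sides are identified, and the top and bottom sides are each folded at their midpoint. To each edge we assign the arc of $\R/8\Z$, taken from the appropriate line of the following list, whose ends are the labels of the two adjacent squares:
\[
\begin{array}{ll}
\text{horizontal edges:}&[7,8],\ [2,5],\ [4,6],\ [1,3],\ [4,8],\ [2,3];\\
\text{vertical edges:}&[0,2],\ [0,4],\ [3,4],\ [5,7],\ [6,7],\ [6,9].
\end{array}
\]
We shall use only the following three properties.
\begin{itemize}
\item[(a)] The arcs of the edges at any vertex tile the circle, being alternately vertical and horizontal. The sets of division points that occur are $\{0,4\}$, $\{0,2,3,4\}$, $\{0,4,6,7\}$, $\{0,2,5,7\}$ and $\{1,3,4,6\}$.
\item[(b)] No horizontal arc meets $(0,1)$, and no vertical arc meets $(4,5)$.
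\item[(c)] Every vertex $s$ is joined to a \emph{different} vertex of the same type by two vertical edges, and also by two horizontal edges. Indeed, $s+(0,2)$ and $s-(0,2)$ cannot both be congruent to $\pm s$ modulo $6$, and similarly for $s\pm(2,0)$.
\end{itemize}

\subsection{The domain}
Call \emph{enlarged arc} of an edge the open $\frac1{10}$-neighborhood of its arc. For each vertex, take a copy of the chamber of its type. For each edge, join the two chambers along the part of their common wall whose longitude lies in the enlarged arc. For each square, add the open arc of $\Sigma$ within $\frac1{10}$ of its label; around this arc the four chambers and the four walls of the square close up. By (a), the result is a Hausdorff spacetime $\D$, conformally immersed in $X$. We say that a null ray of $\D$ \emph{escapes} if it reaches a point of $X$ beyond which it cannot be lifted.

We define a surface $S_0\subset\D$ dual to the tiling. For each square, take the point of $\Sigma$ whose longitude is its label. For each edge, join the two points by a path in the wall which is a graph over the arc of the edge. By (a), each chamber now has on its boundary a closed curve that meets every longitude once. Join its points, by straight segments in the $(t,r)$-plane at fixed $\theta$, to
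\[
(t,r)=(\tfrac\pi2,0),\quad(\tfrac\pi2,\pi),\quad(-1,\tfrac\pi2),\quad(\pi+1,\tfrac\pi2)
\]
for chambers of type $L$, $R$, $P$, $F$, respectively. Then $S_0$ is a sphere with ten holes, one in each of the five chambers of type $P$ and of the five chambers of type $F$. It stays away from the past light cones of $p,q$ and the future light cones of $\sigma p,\sigma q$, apexes included. Moreover:
\begin{itemize}
\item[($*$)] If $\theta$ is interior to a vertical arc at a vertex $v$, then the generator of $\Gamma_p$ of longitude $\theta$ misses the closure of the part of $S_0$ in the chamber $v$. The same holds for horizontal arcs and $\Gamma_q$.
\end{itemize}
We put
\[
C_0=S_0\cup\{t\leq-1\}\cup\{t\geq\pi+1\}\subset\D,
\]
and we denote by $g$ the photon containing the generator of $\Gamma_p$ of longitude $\frac13$.

\begin{prop}\label{p:rays}
To each vertex $s$ of type $P$ one can assign a vertex $s^*$ of type $P$, a photon $\ell_s$ of $X$, and points $y_s,w_s,u_s,m_s\in\D$ with the following properties. Let $\Lambda_s\subset\D$, the \emph{axis}, be the maximal lift of $\ell_s$ that starts in the chamber $s$.
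\begin{enumerate}
\item The points $y_s,w_s$ lie on $\Lambda_s$ and $y_s<w_s<\sigma y_s$. They can be taken arbitrarily close to $p$ and $\sigma p$, respectively.
\item The point $u_s$ lies in the chamber $s$, over a point of $g$ preceding $p$.
\item There are future null rays from $y_s$ through $u_s$, from $y_{s^*}$ through $m_s$, and from $m_s$ through $w_s$. We call the last one the \emph{feeder} of the axis. None of them lies on an axis.
\item The axes miss $S_0$ and the rays miss $C_0$. All of them escape, by reaching a wall $RF$ transversally at a longitude in $(\frac1{10},\frac9{10})$.
\end{enumerate}
\end{prop}

\begin{proof}
By (c), choose $s^*\neq s$ and a vertex $R_s$ of type $R$ adjacent to both. Choose longitudes $\theta_s,\psi_s\notin[0,1]$ interior to the arcs of the edges $sR_s$ and $s^*R_s$, respectively, with all these longitudes distinct. There are points $y_s$ of the lower chart, as close as we wish to
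\[
y_0=-n(\tfrac13)-n(\tfrac23)\in I^-(0),
\]
such that
\begin{equation}\label{e:order}
\langle y_s-y_{s^*},n(\psi_s)\rangle<0\quad\text{for all }s.
\end{equation}
Indeed, every cycle of the map $s\mapsto s^*$ has length at least two, and the vectors $n(\psi_s)$ are pairwise independent. So along a cycle we can choose differences satisfying \eqref{e:order} with sum zero. The other points are then chosen one at a time, and all differences can be scaled down.

Regard $y_s$ as a point of the chamber $s$, and let $\ell_s$ be the line through it with direction $n(\theta_s)$. Its lift enters the chamber $R_s$. So does the ray from $y_{s^*}$ with direction $n(\psi_s)$. In the upper chart of $R_s$, put
\[
m_s=y_{s^*}-b\,n(\psi_s),\qquad w_s=y_s-a\,n(\theta_s),
\]
where $b$ is large and $a$ is determined by requiring $w_s-m_s$ to be null. With $d=y_s-y_{s^*}$, we find
\[
a=\frac{\langle d,d\rangle+2b\,\langle d,n(\psi_s)\rangle}{2\langle d,n(\theta_s)\rangle+2b\,\langle n(\theta_s),n(\psi_s)\rangle}\ \longrightarrow\ \frac{\langle d,n(\psi_s)\rangle}{\langle n(\theta_s),n(\psi_s)\rangle}\qquad(b\to\infty).
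\]
The limit is small, and it is positive by \eqref{e:order}. Thus $w_s<\sigma y_s$, and $w_s-m_s$ is future-directed with direction close to $n(\psi_s)$. Both points lie in the convex set $I^-(0)$. Finally, let $u_s$ be the point of the line $\R\,n(\frac13)$ of the lower chart on the future light cone of $y_s$. It is close to $-n(\frac13)$, and the ray from $y_s$ to $u_s$ has direction close to $n(\frac23)$ and exit longitude $\frac13$.

A line through $y_0$ with direction $n(\theta)$, $\theta\notin[\frac13,\frac23]$, has exit longitude $\psi\in(\frac13,\frac23)$. This is because $-y_0$ is a positive combination of $n(\theta)$ and $n(\psi)$, so that the chords $\{\theta,\psi\}$ and $\{\frac13,\frac23\}$ cross. The axes, the rays through the points $m_s$, and the feeders are close to such lines. By (b), all our lines escape as stated. To finish, apply a homothety of small ratio to the whole configuration and use ($*$).
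\end{proof}

The reflections $r\mapsto\pi-r$ and $t\mapsto\pi-t$ permute the chambers and exchange the roles of horizontal and vertical edges. Properties (a)--(c) are symmetric under these exchanges, with $(4,5)$ in place of $(0,1)$. Hence each vertex $s$ of type $P$ also has data $\ell'_s,y'_s,w'_s,u'_s,m'_s$ near $\Gamma_q$, and each vertex of type $F$ has two time-reversed sets of data. In all there are twenty axes; let $\Lambda\subset\D$ be their union.

Choose the points $y$ and the directions of the axes generically. Then the photons of the axes are pairwise non-incident. Also, the photon of each ray in (3) is incident with only one of them, namely the one it starts from or feeds.

Call a subset of $\D$ \emph{bounded} if its intersection with $\{-1\leq t\leq\pi+1\}$ is relatively compact. An escaping ray leaves every bounded set.

\begin{prop}\label{p:frontier}
Let $O\subset\D\setminus C_0$ be an open set containing the twenty points $u$. Then there is a bounded open set $U_0\supset C_0$ such that
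\[
\partial U_0\subset\Hu_{\D\setminus C_0}\big(O\cup(\D\setminus\overline U_0)\big).
\]
\end{prop}

\begin{proof}
Call a point \emph{good} if it lies in the hull of $O\cup(\D\setminus W)$ in $\D\setminus C_0$ for every closed bounded set $W\supset C_0$. Let $x_\infty$ be a boundary point of one of the chambers $v$ that has not been attached to $v$ in $\D$. It suffices to show that all points of $\D$ in the closure of the chamber $v$ and close to $x_\infty$ are good. For then the points that are not good form a bounded set, and we take for $U_0$ a bounded open neighborhood of its closure.

First let $x$ be any point of $\D$ lying close to $p$ or to $\sigma p$. Lift through $x$ a photon close to $g$. Towards the past, the lift either escapes or passes close to $u_s$ in some chamber $s$ of type $P$. Towards the future, it either escapes or passes close to the corresponding point in some chamber of type $F$. The latter point lies over $g$, because the symmetry $(t,r)\mapsto(\pi-t,\pi-r)$ preserves $g$. In between, the lift misses $C_0$ by (b) and ($*$). So $x$ is good. The same holds near $q$ and $\sigma q$.

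Now suppose that $x_\infty$ is not an apex. By symmetry, we may assume that $x_\infty\in\Gamma_p$ and that its longitude $\theta$ lies in no enlarged horizontal arc at $v$. Then $\theta$ is interior to a vertical arc at $v$. For $x$ close to $x_\infty$, lift through $x$ a photon close to the generator of $\Gamma_p$ of longitude $\theta$. Follow it in both directions until it escapes or comes close to an apex, where all points are good.

Along the way it changes chamber only at longitudes close to $\theta$. If it crosses the wall of a vertical edge, $\theta$ is interior to the arc of that edge. If it crosses the wall of a horizontal edge, $\theta$ is an end of the enlarged arc of that edge. In either case, $\theta$ is interior to a vertical arc at the new vertex and lies in no enlarged horizontal arc there. By ($*$), the segment misses $C_0$. Hence $x$ is good.
\end{proof}

\section{Connected sums}\label{s:sums}

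We now join the two axes of each vertex of type $P$ or $F$ by a neck. This makes the corresponding end of $\D$ compact, and it supplies the rays of Proposition \ref{p:rays} with a past.

\begin{prop}\label{p:Y}
There exist an orientable spacetime $Y$, an open set $U\Subset Y$, and a compact set $C\subset U$ satisfying \eqref{e:crit}, with the following properties. The set $C$ is the union of an embedded sphere $S$ and two loops $\alpha_1,\alpha_2$, each crossing $S$ exactly once. There is a homomorphism $H_1(Y;\Z)\to\Z$ taking $\alpha_1$ to $0$ and $\alpha_2$ to $1$.
\end{prop}

\begin{proof}
We describe all choices for a vertex $s$ of type $P$, and omit the index $s$. For vertices of type $F$, time is reversed. The notation of \S\ref{ss:tubes} refers to the pair $\ell=\ell_s$, $\ell'=\ell'_s$.

\vskip0.1cm
\noindent\textbf{Step 1: choice of the parameters.}
Choose small closed balls around all the points $u$ and $m$, disjoint from $C_0\cup\Lambda$. Each point $x$ of such a ball lies on a ray issuing from a point $y(x)$ of an axis, close to the ray through the center. We take the balls so small that these rays escape in the same way, miss $C_0$, and miss the other axes. We also require $\sigma^{-1}w<y(x)<w$ on the axis concerned.

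Let $O$ be the union of the interiors of the balls around the points $u$, and let $U_0$ be given by Proposition \ref{p:frontier}. By Proposition \ref{p:hull}(1) and (2), there are a compact neighborhood $V\subset\D\setminus C_0$ of $\partial U_0$ and an open set $O'\Subset(O\cup(\D\setminus\overline U_0))\setminus\Lambda$ such that
\begin{equation}\label{e:V}
V\setminus\Lambda\subset\Hu_{\D\setminus(C_0\cup\Lambda)}(O').
\end{equation}

Both $(\kappa y',\kappa w')$ and $(\sigma^{-1}w,y)$ are increasing pairs of points of $\ell$ less than one period apart. So there is $h\in\widetilde{\mathrm{SL}}(\Pi)$ taking the first pair to the second. Equivalently,
\begin{equation}\label{e:h}
y=h\kappa(w'),\qquad y'=h^{-1}\kappa'(w).
\end{equation}
We may compose $h$ with the one-parameter group that fixes $\sigma^{-1}w$ and $y$, attracting towards the former. Going far along this group, the points $(h\kappa)^{-1}y(x)$, for $y(x)\in\ell$, converge uniformly to $w'$. At the same time the points $(h^{-1}\kappa')^{-1}y(x)$, for $y(x)\in\ell'$, converge uniformly to $w$.

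We can therefore fix $h$ so that each of these points is reached by a ray close to the corresponding feeder. This ray starts in the interior of the ball around $m'$ or $m$, misses $C_0$ and the other axes, and escapes. We call it the feeder of $x$.

The point $\kappa y'$ has time close to $-\pi/2$, while its image $\sigma^{-1}w$ has time close to $0$. Hence $h$ moves $\tau_0=\sigma^{-j}\kappa y'$ to the future. Fix $j$ so large that $t<-2$ on $\{\tau\leq\tau_0\}$.

Next, choose $\delta$ small. The part of $\Int N_\delta$ that precedes the wall through which the axis escapes lifts to $\D$. Attach to $\D$ the rest of $\Int N_\delta$, and do the same for $\Int N'_\delta$ and for all vertices. We obtain a spacetime $\D^+\supset\D$ containing twenty entire open tubes; let $\Lambda^+$ be the union of their central photons. For small $\delta$, the tubes are pairwise disjoint. They miss $S_0$, $O'$, the balls, and the escape points of the rays and feeders. Each ray or feeder meets only the tube of its own axis.

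\vskip0.1cm
\noindent\textbf{Step 2: the necks.}
For large $\lambda$, put $A=D_\lambda h$ and
\[
E=N_{1/\lambda}\cap\{\tau\geq\tau_0\},\qquad E^+=A^{-1}E .
\]
Since $h^{-1}\tau_0<\tau_0$, we have
\[
E\subset\Int E^+,\qquad X\setminus E^+\subset N'_{\delta/4}\cup\{t<-2\}.
\]
Remove $\Int E$ from the tube of $\ell$. Remove the complement of $E^+$ from the union of the chamber $s$ and the tube of $\ell'$. Then identify each $x\in\partial E$ with $A^{-1}x\in\partial E^+$. Doing this for all ten vertices, we obtain an orientable spacetime $Y$.

The set $E^+\cap\{t\leq-1\}$ is compact, so what remains of $C_0$ has compact image $C_1$ in $Y$. Any given compact subset of $\D^+\setminus(C_0\cup\Lambda^+)$ is unaffected by the operation, and lies in $Y\setminus C_1$, once $\lambda$ is large.

The functions $\tau$ on the tube of $\ell$ and $h\tau$ on the tube of $\ell'$ agree across the neck. We denote the resulting function by $\hat\tau$. Fix $\tau_1\in\ell$, independent of $\lambda$, so late that in both tubes the level $\hat\tau=\tau_1$ lies far beyond the end of $\D$.

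To define $U$, take the image in $Y$ of what remains of $U_0$ and of the interiors of all the tubes $N_{\delta/2}$, $N'_{\delta/2}$. Remove from it the closed balls around the points $m$, and the sets $\{\hat\tau\geq\tau_1\}$. Then $U$ is open and relatively compact, and it contains $C_1$.

\vskip0.1cm
\noindent\textbf{Step 3: the null hull.}
Let $\Hu=\Hu_{Y\setminus C_1}(Y\setminus\overline U)$. We show that $\partial U\subset\Hu$ for large $\lambda$.

(i) \emph{The balls.} Let $x$ belong to a ball around a point $u$ or $m$. Apply Proposition \ref{p:neck} and Remark \ref{r:neck} to the feeder of $x$ and the ray from $y(x)$ through $x$. We get a null geodesic of $Y$ that starts in the interior of a ball around a point $m$, hence outside $\overline U$. It follows the feeder, crosses the neck, and follows the ray through $x$. If the ray does not meet its own axis again, the geodesic follows it until it is about to escape. If it does, this happens at $\sigma y(x)$. The geodesic then crosses the neck back and follows the rest of the feeder until that is about to escape. In both cases it ends outside $\overline U$. It misses $C_1$, since it crosses the neck only at points whose two representatives are both close to apexes. By uniformity, all the balls lie in $\Hu$ for large $\lambda$. In particular, $O'\subset\Hu$.

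(ii) \emph{The boundary of $U_0$.} By (i), \eqref{e:V} and Proposition \ref{p:hull}(1), the compact set obtained from $V$ by removing the interiors of the tubes $N_{\delta/2}$, $N'_{\delta/2}$ lies in $\Hu$ for large $\lambda$.

(iii) \emph{The sides of the tubes.} Let $x\in\partial N_{\delta/2}\setminus U_0$, with $\hat\tau(x)\leq\tau_1$. Take the null line through $x$ in the fiber of $\tau$, and rotate it slightly so that it misses $\ell$. It contains a segment through $x$ with ends in $\Int N_\delta\setminus N_{\delta/2}$, whose diameter tends to zero with $\delta$. If this segment misses $\overline U_0$, its ends are outside $\overline U$. Otherwise it meets $\partial U_0$. Having taken $\delta$ small, it is then contained in $V$, and its ends lie in $\Hu$ by (ii). The same holds for $\partial N'_{\delta/2}$, using $\tau'$. These points $x$ form a compact set independent of $\lambda$, so they all lie in $\Hu$ for large $\lambda$.

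(iv) \emph{The ends of the tubes.} Let $x\in\partial U$ with $\hat\tau(x)=\tau_1$. View the two glued tubes near $x$ as the subset $\Int N_\delta\cap A(\Int N'_\delta)$ of $X$. The null line through $x$ in the fiber of $\tau$ leaves $N_{\delta/2}\cap A(N'_{\delta/2})$ in both directions. Stopping it just after it does so, we get a segment with ends outside $\overline U$.

These four cases cover $\partial U$.

\vskip0.1cm
\noindent\textbf{Step 4: the sphere.}
In the chamber $s$, the boundary of $S_0$ is the equator of the sphere $\{t=-1\}$. This sphere meets $\ell$ in the hemisphere $r<\pi/2$ and meets $\ell'$ in the other one. Take a thin solid cylinder around the arc of $\ell$ that starts strictly between $h^{-1}\tau_0$ and $\tau_0$ and ends on $\{t=-1\}$. For large $\lambda$, it lies in $\Int E^+$, contains $E\cap\{t\leq-1\}$, and its boundary meets $E$ only in the top disc. In the hemisphere $r\leq\pi/2$, replace this top disc by the rest of the boundary of the cylinder. We get a disc in $C_1$ bounded by the equator.

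The ten discs so obtained complete $S_0$ to an embedded sphere $S\subset C_1$. The arc $[h^{-1}\tau_0,\tau_0]$ of $\ell$ closes up in $Y$ to a loop in $C_1$. This loop crosses $S$ once, and it crosses once the properly embedded two-sided surface $\partial E$.

Let $\alpha_1,\alpha_2$ be these loops for two different vertices, and let $C=S\cup\alpha_1\cup\alpha_2$. Since $C\subset C_1$, condition \eqref{e:crit} holds. The intersection number with the surface $\partial E$ of the second vertex is the required homomorphism.
\end{proof}

\begin{thm}\label{t:main}
For every $k\geq1$ there is a closed orientable 3-manifold $M'$ such that $M'\,\#\,k(S^1\times S^2)$ admits a time-orientable conformally flat Lorentzian metric.
\end{thm}

\begin{proof}
Take the $k$-fold cyclic covering of $Y$ defined by the homomorphism of Proposition \ref{p:Y}. The preimages of $U$ and $C$ again satisfy \eqref{e:crit}. The preimage $C_k$ of $C$ is connected. It contains $k$ disjoint lifts of $S$ and $k$ closed lifts of $\alpha_1$, the $i$-th loop crossing the $i$-th sphere once and missing the others.

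By Theorem \ref{t:closing}, a connected finite covering of a neighborhood of $C_k$ embeds in a closed, connected, orientable, time-orientable spacetime $M$. Lift each of the $k$ spheres to a sphere $S_i\subset M$. A lift of a multiple of the $i$-th loop has nonzero intersection number with $S_i$ and misses $S_j$ for $j\neq i$. Hence the disjoint spheres $S_1,\dots,S_k$ are independent in $H_2(M;\mathbb Q)$, and their complement is connected. Cutting $M$ along them and filling in balls gives a closed orientable manifold $M'$ with $M\cong M'\,\#\,k(S^1\times S^2)$.
\end{proof}

\begin{remark}
For $k\geq2$, the fundamental group of $M$ has a free factor which is free of rank $k$, so it has infinitely many ends. In particular, $M$ is neither aspherical nor covered by $\R\times S^2$.
\end{remark}

\begin{remark}
Property (c) of the tiling is what makes the construction close up. A ray issuing from an axis acquires a past through the neck only if the opposite axis is hit by a feeder. By \eqref{e:h}, the feeder has to arrive less than one period after the point from which that axis emits its own rays. This is guaranteed by the strict inequalities \eqref{e:order}, which have no solution if $s^*=s$.
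\end{remark}

\end{document}
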